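# Round and checksum: a short proof of the scaling laws for two relays with a common interferer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanderovich, Peleg and Shamai determined the capacity scaling of a Gaussian channel that is received through two rate-limited relays in the presence of a common interferer. We give a short, self-contained proof. Each relay rounds its samples and sends one linear checksum. The analysis consists of two union bounds and a least-squares identity. The converse uses the chain rule and one extra noisy copy of the input. The resulting capacity gaps are smaller than the original ones and hold for all powers and link capacities.

## 1. The theorem

### Model

Logarithms are base 2, and signals are vectors in $\mathbb R^n$. A message is encoded as $X$, with $\mathbb E\|X\|^2\le nP$. The interference $J$ and the noises $N_1,N_2$ are white Gaussian vectors with variances $Q,1,1$ per coordinate. They are independent of each other and of the message. The relays observe

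$$Y_1=X+J+N_1,\qquad Y_2=\begin{cases}J&\text{in Cases A and B},\\ -X+J+N_2&\text{in Case C}.\end{cases}$$

Relay $i$ sends a function $V_i$ of $Y_i$ taking at most $2^{nC_i}$ values. The destination decodes from $V=(V_1,V_2)$. Case A is Case B with $C_1=\infty$. Write $\mathcal C$ for the capacity.

### Known results

Let $P\to\infty$, and let $\gtrsim$ mean "at least, up to $o(\log P)$". Put $\rho_0=\frac12\log(1+P/Q)$. The main theorem of Sanderovich, Peleg and Shamai [1, Propositions 2, 4, 6] is as follows.

- **A.** $\mathcal C\gtrsim\frac12\log P$ if and only if $C_2\gtrsim\frac12\log\frac{PQ}{P+Q}$.
- **B.** $\mathcal C\gtrsim\frac12\log P$ if and only if $C_2\gtrsim\frac12\log\frac{PQ}{P+Q}$ and $C_1\gtrsim\frac12\log P$.
- **C.** Let $Q\to\infty$ and $R\lesssim\frac12\log P$. Then $\mathcal C\gtrsim R$ if and only if $C_1,C_2\gtrsim R-\rho_0$ and $C_1+C_2\gtrsim\max\{R,\,2R-\rho_0\}$.

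Their upper and lower bounds differ by at most 1, 1.29 and 2.816 bits respectively. These gaps are evaluated in [1] at particular link capacities.

Their achievability proof uses high-dimensional lattices that are good for quantization, the inflated lattice lemma, rate-distortion coding and Slepian–Wolf coding. Low rates need a separate decode-and-forward scheme. Their converse adds to the cut-set bound the "modulo bound" for Case C,

$$\mathcal C\le\tfrac12(C_1+C_2+\rho_0)+\tfrac14\log(8\pi e),\tag{1}$$

which they prove by splitting $X/\sqrt Q$ into integer and fractional parts.

I know of no other proof of the whole theorem. The closest later results are these.

- Zhou and Yu [2] obtain a gap of $\frac12\log3$ for a single-relay channel with correlated noises, a model close to Case A.
- Guo, Draper and Yu [3] apply scalar modulo quantization with one or two relays. Their capacity results concern perfectly correlated noises. For imperfect correlation they give achievable rates.
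- Gündüz, Liu and Liu [4] improve the cut-set bound when $Y_1,Y_2$ are independent given $X$. This assumption excludes a common interferer.

### What is new

Put $S=P/(1+Q)$ and $\rho=\frac12\log(1+S)$. Let $\gamma=\frac12\log(1+P)$ in Cases A and B, and $\gamma=\frac12\log(1+2P)$ in Case C. Define

$$R^*=\begin{cases}\min\{\gamma,\ C_1,\ C_2+\rho\}&\text{in Cases A, B},\\[2pt] \min\{\gamma,\ C_1+C_2,\ C_1+\rho,\ C_2+\rho,\ \tfrac12(C_1+C_2+\rho)\}&\text{in Case C}.\end{cases}$$

**Theorem 1.** For all $P,Q>0$ and $C_1,C_2\ge0$,

$$\begin{aligned}R^*-0.64&\le\mathcal C\le R^*&&\text{in Case A},\\ R^*-1.28&\le\mathcal C\le R^*&&\text{in Case B},\\ R^*-1.28&\le\mathcal C\le R^*+0.5&&\text{in Case C}.\end{aligned}$$

In Case C, the $0.5$ need only be added to the last term of the minimum.

Theorem 1 implies the three scaling laws (Section 4). It improves the gaps to 0.64, 1.28 and 1.78 bits, and it strengthens (1), whose constant exceeds 1.5.

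The main contribution is the proof, in Sections 2 and 3. One encoder covers every case and every rate, and no coding theorem or lattice existence theorem is invoked. The converse uses only basic entropy rules, Fano's inequality and the Gaussian maximum-entropy bound.

Section 5 is not needed for Theorem 1. It shows that a small change to the code also gives the explicit finite-power rates that [1] derives on the way to its theorem.

### Credit for ideas

Dithered scalar quantization followed by lossless coding goes back to Ziv [5]. Subtracting linear hashes is due to Körner and Marton [6]. Lattice and scalar versions for Gaussian differences appear in [7, 8, 9], and the idea underlies [1] and [3]. Our second decoder is successive Wyner–Ziv decoding.

The converse keeps the chain-rule pattern of [1]. It replaces the integer part of the input by a noisy copy, in the manner of Ozarow [10]. Ozarow's device was applied to a different diamond channel in [11].

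## 2. The converse

By Fano's inequality, an achievable rate satisfies $nR\le I(X;V)+o(n)$. The Gaussian maximum-entropy bound gives

$$I(X;Y_i)\le n\rho,\qquad I(X;Y_1,Y_2)=I(X;Y_1-Y_2)\le n\gamma.$$

The equality holds because $(X,Y_1-Y_2)$ is independent of $Y_2$ in Cases A and B, and of $Y_1+Y_2$ in Case C. In Cases A and B we also have $I(X;Y_2)=0$. Therefore

$$I(X;V)\le\min\{I(X;Y_1,Y_2),\ H(V),\ I(X;Y_1)+H(V_2),\ I(X;Y_2)+H(V_1)\}\tag{2}$$

gives every term of $R^*$ except the last term in Case C.

For that term, let $G=X+J'$, where $J'$ is new, independent white Gaussian noise of variance $1+Q$. Then $I(G;V)\le I(G;X)\le n\rho$. Both $Y_1-G$ and $Y_2+G$ are white Gaussian with variance $2(1+Q)$, so

$$I(X;V_i\mid G)\le I(X;Y_i\mid G)\le h(Y_i\mp G)-h(J+N_i)=n/2.$$

Expanding $I(X;V\mid G)$ by the chain rule in its two orders gives

$$I(X;V\mid G)\le n/2+H(V_2\mid V_1,G),\qquad I(X;V\mid G)\le n/2+H(V_1\mid G).$$

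Adding these, $2I(X;V\mid G)\le n+H(V\mid G)$. Since $G$ and $V$ are independent given $X$,

$$\begin{aligned}2I(X;V)&=2I(G;V)+2I(X;V\mid G)\\&\le I(G;V)+H(V)+n\ \le\ n(\rho+C_1+C_2+1).\end{aligned}$$

This proves the upper bounds in Theorem 1. ∎

## 3. Achievability

### 3.1 The code

Let $B(s)\subset\mathbb R^n$ be the centered ball of radius $\sqrt{ns}$. The $N(0,sI)$ density is at least $(2\pi es)^{-n/2}$ on this ball, so $\operatorname{vol}B(s)\le(2\pi es)^{n/2}$.

Draw the codewords uniformly from $B(P)$, and draw $U_1,U_2,g$ uniformly from $[0,1)^n$, all independently. All parties know these choices. It suffices to bound the error probability averaged over them, since some fixed choice then does at least as well.

For $k\in\mathbb Z^n$, define the *checksum*

$$\chi(k)=\langle g,k\rangle \bmod 1.$$

It is additive, and $\chi(k)$ is uniform on the circle $\mathbb R/\mathbb Z$ for each $k\ne0$. Fix step sizes $\Delta_1,\Delta_2>0$.

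> **Relay $i$** rounds each coordinate of $Y_i/\Delta_i+U_i$ to the nearest integer, obtaining $K_i\in\mathbb Z^n$. It sends the first $\lfloor nC_i\rfloor$ binary digits of $\chi(K_i)$.

The destination thus knows $\chi(K_i)$ to within $2^{-nC_i}$. Put

$$\hat Y_i=\Delta_i(K_i-U_i)=Y_i+E_i.$$

Whatever the values of the signals, $E_1$ and $E_2$ are independent and uniform on centered cubes of sides $\Delta_1$ and $\Delta_2$. They are therefore independent of the signals, with variances $D_i=\Delta_i^2/12$ per coordinate.

Consider linear combinations $Z$ of $X,J,N_1,N_2,E_1,E_2$ with fixed coefficients. Define a Euclidean norm $|Z|$ by declaring these six vectors orthogonal, with squared norms $P,Q,1,1,D_1,D_2$. Then

$$\|Z\|^2/n\to|Z|^2\quad\text{in probability}.\tag{3}$$

Indeed, (3) holds for each of the six vectors. They are independent and centered, with covariances bounded by a constant times $I$. So the inner product of any two of them has second moment $O(n)$, and the cross terms vanish.

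For a list $\mathcal L$ of such combinations, let

$$m(\mathcal L)=\min_{\hat X\in\operatorname{span}\mathcal L}|X-\hat X|^2/P.$$

Below, "recover" means compute correctly with probability tending to 1.

### 3.2 Two union bounds

**Lemma 1.** If the destination can recover $\mathcal L$, then $2^{-2\mathcal C}\le m(\mathcal L)$.

*Proof.* Let $\hat X$ be the minimizer, and let $m'>m(\mathcal L)$. The destination looks for a codeword in $\hat X+B(m'P)$. By (3), the transmitted codeword lies there with probability tending to 1. Every other codeword is uniform on $B(P)$ and independent of $\hat X$, so it lies there with probability at most $(m')^{n/2}$. Hence every rate below $-\frac12\log m'$ is achievable. ∎

**Lemma 2.** Let $Z=\Delta K-T$, where $K\in\mathbb Z^n$, the vector $T$ is uniform modulo $\Delta\mathbb Z^n$, and $(K,T)$ is independent of $g$. Suppose the destination knows $T$, and knows $\chi(K)$ to within $\delta$. Then for any $s>0$ it can compute $Z$ with error probability at most

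$$\Pr\{Z\notin B(s)\}+4\delta\operatorname{vol}B(s)/\Delta^n.$$

*Proof.* Call $k\in\mathbb Z^n$ a candidate if $\Delta k-T\in B(s)$. Since $T$ is uniform modulo the grid, the expected number of candidates is $\operatorname{vol}B(s)/\Delta^n$. Output a candidate whose checksum is within $\delta$ of the received value.

An error requires either that $K$ is not a candidate, or that some candidate $k\ne K$ has $\chi(k-K)$ within $2\delta$ of $0$. Given $(K,T)$, the latter event has probability at most $4\delta$ for each $k$. ∎

Put $\lambda=2\pi e/12<1.4233$ and $D=\Delta^2/12$. Suppose $Z$ satisfies (3) and $\delta=O(2^{-nC})$. Taking $s$ slightly above $|Z|^2$ in Lemma 2 shows that

$$Z\ \text{ can be recovered if }\ D/|Z|^2>\lambda2^{-2C}.\tag{4}$$

### 3.3 Two decoders

We need two facts about least squares.

First, $m(Y_1)=2^{-2\rho}$ and $m(Y_1-Y_2)=2^{-2\gamma}$. The second minimum is attained at $c(Y_1-Y_2)$, where $c=P/(1+P)$ in Cases A and B, and $c=P/(1+2P)$ in Case C. Direct substitution shows that $X-c(Y_1-Y_2)$ is orthogonal to each of $Y_1,Y_2,E_1,E_2$.

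Second, let $E$ be orthogonal to $X$, $Z$ and $\mathcal L$. Let $Z'$ be the component of $Z$ orthogonal to $\mathcal L$. Then

$$m(\mathcal L,Z+E)=(1-\theta)\,m(\mathcal L,Z)+\theta\,m(\mathcal L),\qquad\theta=\frac{|E|^2}{|Z'+E|^2}.\tag{5}$$

This holds because adjoining $Z$ to $\mathcal L$ lowers the squared error by $\langle X,Z'\rangle^2/|Z'|^2$, while adjoining $Z+E$ lowers it by $\langle X,Z'\rangle^2/|Z'+E|^2$.

**Decoder 1: recover only the difference.** Take $\Delta_1=\Delta_2=\Delta$, and let

$$Z=\hat Y_1-\hat Y_2=\Delta(K_1-K_2)-\Delta(U_1-U_2).$$

By choosing $\Delta$, we can give $\theta=2D/|Z|^2$ any value in $(0,1)$. Subtracting the two received checksums gives $\chi(K_1-K_2)$ to within $2^{-nC_1}+2^{-nC_2}$. By (4), $Z$ can be recovered if $\theta>2\lambda2^{-2\min(C_1,C_2)}$. By (5) with $\mathcal L$ empty, $m(Z)\le2^{-2\gamma}+\theta$. Lemma 1 gives

$$2^{-2\mathcal C}\le2^{-2\gamma}+2\lambda\,2^{-2\min(C_1,C_2)}.\tag{6}$$

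If no admissible $\theta$ exists, the right side exceeds 1 and (6) is trivial.

**Decoder 2: recover one signal, then the other.** Let $\beta\hat Y_1$ be the projection of $Y_2$ on $\hat Y_1$. By choosing $\Delta_1$ and then $\Delta_2$, we can give

$$\theta_1=D_1/|\hat Y_1|^2,\qquad\theta_2=D_2/|\hat Y_2-\beta\hat Y_1|^2$$

any values in $(0,1)$. Suppose $\theta_i>\lambda2^{-2C_i}$. Then (4) recovers $\hat Y_1$, using $T=\Delta_1U_1$. It next recovers $\hat Y_2-\beta\hat Y_1$, using $T=\Delta_2U_2+\beta\hat Y_1$.

In the estimate $c(Y_1-Y_2)$, replace $Y_1$ by $(1-\theta_1)\hat Y_1$. These two vectors are at squared distance $\theta_1|Y_1|^2$, so orthogonality gives

$$m(\hat Y_1,Y_2)\le2^{-2\gamma}+\theta_1c^2|Y_1|^2/P.$$

By (5),

$$m(\hat Y_1,\hat Y_2)=(1-\theta_2)m(\hat Y_1,Y_2)+\theta_2m(\hat Y_1),\qquad m(\hat Y_1)=(1-\theta_1)m(Y_1)+\theta_1.$$

Lemma 1 therefore gives

$$2^{-2\mathcal C}\le(1-\theta_2)\Big(2^{-2\gamma}+\theta_1\frac{c^2|Y_1|^2}{P}\Big)+\theta_2\big((1-\theta_1)m(Y_1)+\theta_1\big).\tag{7}$$

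The same bound holds with $\theta_i=1$, by ignoring relay $i$. By continuity we may thus take $\theta_i=\min\{1,\lambda2^{-2C_i}\}$. Since $c\le1$ and $|Y_1|^2/P=1+1/S$,

$$2^{-2\mathcal C}\le2^{-2\gamma}+\lambda(1+1/S)\,2^{-2C_1}+\lambda\,2^{-2(C_2+\rho)}.\tag{8}$$

### 3.4 The gap

Let $u=\min\{\gamma,C_1,C_2+\rho\}$. Multiply (6) and (8) by $2^{2u}$. Using $\min(C_1,C_2)\ge u-\rho$ and $2^{2\rho}=1+S$, we get

$$2^{2(u-\mathcal C)}\le1+\lambda\big(2+\min\{2S,1/S\}\big)\le1+\lambda(2+\sqrt2)<5.86.$$

Thus $\mathcal C\ge u-1.28$ in every case. This settles Case B.

In Case A, let $C_1\to\infty$ in (8). Then $2^{2(u-\mathcal C)}\le1+\lambda$, so $\mathcal C\ge u-0.64$.

In Case C, put $w=\max\{R^*-\rho,0\}$. With link capacities $(R^*,w)$ we have $u=R^*$, so the capacity there is at least $R^*-1.28$. The same holds at $(w,R^*)$, because $X\mapsto-X$ exchanges the relays.

The definition of $R^*$ gives $C_1,C_2\ge w$ and $C_1+C_2\ge R^*+w$. Hence $(C_1,C_2)$ dominates a point on the segment from $(R^*,w)$ to $(w,R^*)$, namely the point with first coordinate $\min\{C_1,R^*\}$. Time sharing gives $\mathcal C\ge R^*-1.28$. This completes the proof of Theorem 1. ∎

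## 4. The scaling laws

Theorem 1 says that $\mathcal C=R^*+O(1)$ uniformly in all parameters. So $\mathcal C\gtrsim R$ exactly when every term in the minimum defining $R^*$ is $\gtrsim R$. For $P\ge1$ we have $\gamma=\frac12\log P+O(1)$.

In Cases A and B, the conditions for $\mathcal C\gtrsim\frac12\log P$ are therefore $C_1\gtrsim\frac12\log P$ and $C_2\gtrsim\gamma-\rho$. The quantity

$$2^{2(\gamma-\rho)}=1+\frac{PQ}{1+P+Q}$$

is within a factor 2 of $\max\{1,PQ/(P+Q)\}$. Since $C_2\ge0$, this gives laws A and B.

In Case C, $0\le\rho_0-\rho\le\frac12$ whenever $Q\ge1$. This gives law C.

The consequences drawn in [1] also follow.

- **The cut-set bound is loose.** In Case C, take $Q=\sqrt P$ and $C_1=C_2=\frac14\log P$. The cut-set bound is $\frac12\log P+O(1)$, whereas $\mathcal C=\frac38\log P+O(1)$.
- **The interference may have any distribution.** Decoder 1 involves only $Y_1-Y_2$ and the rounding errors. So (6) holds for every law of $J$, and $C_1,C_2\gtrsim\frac12\log P$ always suffice for $\mathcal C\gtrsim\frac12\log P$.
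- **The destination must learn about the interference.** In Cases A and B, (2) gives $I(V_2;J)=H(V_2)\ge n(R-\rho)-o(n)$.

## 5. Complement: the explicit finite-power rates

Put $q=PQ/(1+P)^2$. After rearrangement, the achievable rates in [1, Propositions 1, 3, 5] all read

$$2^{-2\mathcal C}\le\frac1{1+P}+\frac1{2^{2C_1}-1}+\min\{1,q\}\,2^{-2C_2}.$$

The following bound is slightly stronger.

**Theorem 2.** In all three cases,

$$2^{-2\mathcal C}\le\frac1{1+P}+2^{-2C_1}+\min\{1,q\}\,2^{-2C_2}.$$

We remove the factor $\lambda$ by letting each relay choose a nearby grid point whose checksum lies in a prearranged arc. The analysis uses the second-moment argument of the leftover hash lemma, in the style of [12].

*Proof.* **The modified code.** Fix any $D_1,D_2>0$, and let both relays round with step $\Delta=1/n$. Put

$$\mathcal F_i=\{f\in\mathbb Z^n:\Delta f\in B(D_i)\}.$$

The grid cubes have half-diagonal $\sqrt n/(2n)$. Comparing with balls of radii $\sqrt n\,(\sqrt{D_i}\pm\frac1{2n})$ gives

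$$\#\mathcal F_i=\Theta\big(\operatorname{vol}B(D_i)/\Delta^n\big).\tag{9}$$

Add to the shared randomness two independent, uniformly placed arcs $I_i\subset\mathbb R/\mathbb Z$ of lengths $\ell_i=n/\#\mathcal F_i$. Call $f\in\mathcal F_i$ a *hit* if $\chi(K_i+f)\in I_i$.

Relay $i$ chooses a uniformly random hit $F_i$, and fails if there is none. It uses its $\lfloor nC_i\rfloor$ bits to locate $\chi(K_i+F_i)$ inside $I_i$. The destination then knows this checksum to within $\delta_i=\ell_i2^{-nC_i}$. The relays' random choices can be fixed by averaging, as before.

**An ideal experiment.** Suppose instead that $F_i$ is drawn uniformly from $\mathcal F_i$, independently of everything else, and that $I_i$ is then placed uniformly subject to $F_i$ being a hit. We show that the two experiments are close.

Condition on all variables other than the arcs and the $F_i$. The two relays are then independent in both experiments, so we can treat them separately. Let $M(a)$ be the number of hits when $I_i$ starts at $a$. On pairs $(a,f)$ with $f$ a hit, the real density is $1/M(a)$ and the ideal density is $1/(\ell_i\,\#\mathcal F_i)=1/n$. Including the failure event, the $L^1$ distance between the two laws is

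$$\int_0^1|1-M(a)/n|\,da.$$

For uniform $a$ and $g$, the points $\chi(K_i+f)-a$, $f\in\mathcal F_i$, are uniform and pairwise independent. So $M$ has mean $n$ and variance at most $n$, and the expected distance is at most $n^{-1/2}$. It therefore suffices to bound the error probability in the ideal experiment.

In that experiment, replace $K_i$ by $K_i+F_i$ throughout Section 3. The error $E_i$ becomes $\Delta F_i$ plus a rounding error of norm $o(1)$. The two errors are centered, isotropic, and independent of each other and of the signals. By (9), applied also to smaller balls, $\|E_i\|^2/n\to D_i$ in probability. Hence (3), (5) and both lemmas apply unchanged. Moreover, (9) gives

$$\delta_i\operatorname{vol}B(s)/\Delta^n=O(n)\,2^{-nC_i}(s/D_i)^{n/2}.$$

So the recovery condition (4) becomes $D_i/|Z|^2>2^{-2C_i}$, for each relay $i$ whose checksum is used.

**The rates.** Decoder 1 may now use $D_1\ne D_2$, since the relays share one grid. The ratios $D_i/|\hat Y_1-\hat Y_2|^2$ can take any positive values with sum below 1, and their sum is the $\theta$ of (5). Thus

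$$2^{-2\mathcal C}\le2^{-2\gamma}+2^{-2C_1}+2^{-2C_2}.$$

Since $2^{-2\gamma}\le1/(1+P)$, this proves the theorem when $q\ge1$.

Now let $q<1$. Decoder 2 gives (7) with $\theta_i=2^{-2C_i}$, and its derivation is equally valid with the relays exchanged.

In Cases A and B, use the exchanged version. Here $c^2|Y_2|^2/P=q$ and $m(Y_2)=1$, so $2^{-2\mathcal C}\le\frac1{1+P}+q\theta_2+\theta_1$.

In Case C, use (7) as written. Since $PQ<(1+P)^2$,

$$\frac{c^2|Y_1|^2}{P}=\frac{P(1+P)+PQ}{(1+2P)^2}\le1.$$

The estimate $\frac P{1+P}Y_1$ shows that $m(Y_1)\le\frac1{1+P}+q$. Therefore

$$2^{-2\mathcal C}\le(1-\theta_2)\Big(\frac1{1+P}+\theta_1\Big)+\theta_2\Big(\frac1{1+P}+q+\theta_1\Big)=\frac1{1+P}+\theta_1+q\theta_2.\qquad∎$$

## References

1. A. Sanderovich, M. Peleg and S. Shamai (Shitz), "Scaling laws and techniques in decentralized processing of interfered Gaussian channels," arXiv:0801.4129.
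2. L. Zhou and W. Yu, "Capacity of the Gaussian relay channel with correlated noises to within a constant gap," arXiv:1110.4999.
3. Y. Guo, S. C. Draper and W. Yu, "Modulo quantization coding for primitive relay and diamond channels with correlated noises," arXiv:2606.22313.
4. D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.
5. J. Ziv, "On universal quantization," *IEEE Trans. Inf. Theory* 31 (1985).
6. J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory* 25 (1979).
7. D. Krithivasan and S. S. Pradhan, "Lattices for distributed source coding: jointly Gaussian sources and reconstruction of a linear function," arXiv:0707.3461.
8. S. Tavildar, P. Viswanath and A. B. Wagner, "The Gaussian many-help-one distributed source coding problem," arXiv:0805.1857. See also A. B. Wagner, "On distributed compression of linear functions," *IEEE Trans. Inf. Theory* 57 (2011).
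9. O. Ordentlich and U. Erez, "Integer-forcing source coding," arXiv:1308.6552.
10. L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.* 59 (1980).
11. W. Kang, N. Liu and W. Chong, "The Gaussian multiple access diamond channel," arXiv:1104.3300.
12. M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory* 60 (2014).
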